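\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\renewcommand{\bar}{\overline}

\begin{document}

\title[From P\'olya--Vinogradov to Short Character Sums]{An Elementary Route from the P\'olya--Vinogradov Inequality to Short Character Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mangerel proved, in quantitative form, that any unbounded saving in the P\'olya--Vinogradov inequality for an odd primitive character $\chi$ modulo $q$ of fixed order forces cancellation in $\sum_{n\le t}\chi(n)$ for $t>q^{\e}$. We give a short elementary proof of this theorem, with a stronger bound and a longer range. A pigeonhole argument replaces Hal\'asz's theorem and the theory of pretentious functions. The only facts quoted are Mertens' estimate, the basic properties of Gauss sums and the positivity of the Fej\'er kernel.
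\end{abstract}

\maketitle

\section{Introduction and Main Results}

For a primitive Dirichlet character $\chi$ modulo $q\ge3$, write
\[
S_\chi(t):=\sum_{n\le t}\chi(n),\qquad M(\chi):=\max_{1\le t\le q}|S_\chi(t)|.
\]
Two classical questions ask how soon $S_\chi(t)$ begins to show cancellation, and how large it can ever become. Burgess \cite{Bur} proved that $S_\chi(t)=o(t)$ for $t>q^{1/4+\e}$ when $q$ is cube-free, while the P\'olya--Vinogradov inequality gives $M(\chi)\ll\sqrt q\log q$.

Progress on the second question yields progress on the first. Bober and Goldmakher \cite{BoGo} deduced bounds for least non-residues from hypothetical improvements to the P\'olya--Vinogradov inequality. Fromm and Goldmakher \cite{FrGo} deduced cancellation in short sums of odd quadratic characters of prime conductor, assuming an improvement for all even quadratic characters. Mangerel then treated odd characters of every fixed order, with a hypothesis on the character itself.

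\begin{thm}[Mangerel {\cite[Theorem 1.1]{Man}}]\label{Main}
Fix $g\ge2$ and take $q$ large. Suppose that $a$ is non-decreasing,\footnote{We write $\log_2=\log\log$. As in \cite[Section 3]{Man}, $a$ is understood to tend to infinity, so that the bound is meaningful. We use this only to ensure that $a(q),a(t)\ge4$.} with $\log a(t)\asymp\log a(q)$ for $t>\exp(\sqrt{\log q})$. If an odd primitive character $\chi$ modulo $q$ of order $g$ satisfies
\[
M(\chi)\le\sqrt q\,\frac{\log q}{a(q)},
\]
then
\[
S_\chi(t)\ll_g t\left(\frac{\log_2a(t)}{\log a(t)}\right)^{1/(19g^2)}
\qquad\text{for all } t>\exp\left(\frac{\log q}{a(q)^{1/6}}\right).
\]
\end{thm}

The proof in \cite{Man} combines Hal\'asz's theorem, estimates for pretentious distances, the fundamental lemma of the sieve, Hildebrand's lower bound for sums of non-negative multiplicative functions, and an analysis of major and minor arcs. The later work of Granville and Mangerel \cite{GrMa} gives a shorter route to the qualitative statement, through $L(1,\chi)$. That route rests on Hal\'asz's theorem and the prime number theorem in arithmetic progressions, and it treats exceptional characters separately.\footnote{A zero-free half-plane for all Dirichlet $L$-functions has recently been announced in \cite{OAI}. Such a region gives cancellation for $t>q^{\e}$ with no hypothesis on $M(\chi)$. It lies far deeper than Theorem \ref{Main}, and we make no use of it.}

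The purpose of this paper is to prove Theorem \ref{Main} with none of these tools. We obtain it in the following sharper form.

\begin{thm}\label{Sharp}
Let $\chi$ be an odd primitive character modulo $q$ of order $g$, and let $R\ge3$. Whenever $\log t\ge R\,M(\chi)/\sqrt q$, we have
\[
S_\chi(t)\ll g\,t\,\frac{\log_2R}{\sqrt{\log R}},
\]
with an absolute implied constant.
\end{thm}

Theorem \ref{Main} follows on taking $R=a(q)^{5/6}$. Taking $R=\e A$ gives a qualitative version in which the order may grow slowly.

\begin{cor}
Let $\chi$ run through odd primitive characters with $M(\chi)\le\sqrt q(\log q)/A$, where $A\to\infty$, and with order $o(\sqrt{\log A}/\log_2A)$. For each fixed $\e>0$ we have $S_\chi(t)=o(t)$, uniformly for $t>q^{\e}$.
\end{cor}

\subsection{Strategy of Proof}

Put $m(y):=S_\chi(y)/y$. We show that on a suitable interval $[t,wt]$ the function $m$ is nearly constant and has a small logarithmic average. It is therefore small at $t$.

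The average is small because, for odd $\chi$, it can be read off by integrating $S_\chi$ against Fej\'er kernels (Proposition \ref{Average}). This use of the kernel goes back to Paley \cite{Pal}; see also Goldmakher and Lamzouri \cite{GoLa}. The idea of passing through logarithmic averages comes from \cite{BoGo,FrGo}.

For near constancy (Proposition \ref{Slow}), we start from the fact that, for each $y$,
\begin{equation}\label{Approx}
m(y)\approx\chi(p)\,m(y/p)\quad\text{for most primes $p$.}
\end{equation}
Thus $m(y)$ is approximately determined by a \emph{box}, which records the value $\chi(p)$ and the rough location of $y/p$. The primes cannot crowd into short intervals, so each $y$ occupies a substantial share of all the boxes. Points with well-separated values of $m$ cannot share a box, so $m$ has only a few well-separated values. As $m$ moves in small steps, it cannot move far. The order of $\chi$ enters only in counting the boxes, and the primes dividing $q$ need no separate treatment.

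The closest earlier work on this step is that of Hildebrand \cite{HilW,HilP}. He used relations like \eqref{Approx} to show that mean values of real multiplicative functions vary slowly, and he applied this to character sums in \cite{HilB}. Versions for complex-valued functions, which involve a twist $n^{i\theta}$ and build on Hal\'asz's method, are due to Elliott \cite{Ell2} and to Granville and Soundararajan \cite{GrSo}. Both of our lemmas are classical. Forms of them also underlie Richter's proof of the prime number theorem \cite{Ric}, which likewise uses a discrete intermediate value argument. Our contribution is the count of boxes, and the observation that it suffices for Theorem \ref{Main}. Because it compares many points at once, the count never requires primes or almost primes in a prescribed ratio.

\section{Slow Variation of the Ces\`aro Means of Multiplicative Functions}

Throughout this section, $f$ is a complex-valued completely multiplicative function with $|f|\le1$, all implied constants are absolute, and
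\[
m(y):=\frac1y\sum_{n\le y}f(n).
\]
We shall prove the following.

\begin{prop}\label{Slow}
Suppose that $f$ takes at most $k$ distinct values on the primes. Let $w\ge L\ge2$ and $\log x=e^L\log w$. Then
\[
m(y)-m(x)\ll k\,\frac{\log L}{\sqrt L}\qquad\text{for all } y\in[x,wx].
\]
\end{prop}

First note that $m$ moves in small steps. If $\delta>0$ and $1/\delta\le u\le v\le e^\delta u$, then
\begin{equation}\label{Steps}
|m(v)-m(u)|\le\frac{v-u+1}{v}+u\left(\frac1u-\frac1v\right)=2\left(1-\frac uv\right)+\frac1v\le3\delta.
\end{equation}
The next lemma makes \eqref{Approx} precise. It is a form of Elliott's dual of the Tur\'an--Kubilius inequality \cite[Lemma 4.7]{Ell1}, and we include the proof.

\begin{lem}\label{TK}
For $y\ge1$ and any set $\mc P$ of primes not exceeding $\sqrt y$,
\[
\left(\sum_{p\in\mc P}\frac{|f(p)m(y/p)-m(y)|}{p}\right)^2\le\sum_{p\in\mc P}\frac1p+O(1).
\]
\end{lem}

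\begin{proof}
Set $u_p(n):=1_{p\mid n}-1/p$. By complete multiplicativity,
\[
\frac1y\sum_{n\le y}f(n)u_p(n)=\frac{f(p)m(y/p)-m(y)}{p}.
\]
Hence, for suitable $c_p$ of modulus $1$, the left-hand side in the lemma equals
\[
\bigg|\frac1y\sum_{n\le y}f(n)\sum_{p\in\mc P}c_pu_p(n)\bigg|^2
\le\frac1y\sum_{n\le y}\bigg|\sum_{p\in\mc P}c_pu_p(n)\bigg|^2,
\]
where we used the Cauchy--Schwarz inequality. Expand the square. Counting multiples shows that $\sum_{n\le y}u_p(n)u_{p'}(n)$ is $O(1)$ for $p\ne p'$, and is $y/p-y/p^2+O(1)$ for $p=p'$. The errors contribute $O(|\mc P|^2/y)=O(1)$ in total.
\end{proof}

Chebyshev's binomial coefficient argument shows that the primes cannot crowd together (compare \cite[Section 3]{Ric}).

\begin{lem}\label{Cheb}
If $0<\delta\le1/3$ and $v\ge1/\delta$, then
\[
\sum_{v<p\le e^\delta v}\frac1p\le\frac{3\delta\log(e/\delta)}{\log v}.
\]
\end{lem}

\begin{proof}
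Let $h:=\lceil2\delta v\rceil$, so that $h\le3\delta v\le v$ and $e^\delta v\le v+h$. Each prime in the sum exceeds $h$ and is one of $\lfloor v\rfloor+1,\dots,\lfloor v\rfloor+h$. Their product therefore divides
\[
\binom{\lfloor v\rfloor+h}{h}\le\frac{(2v)^h}{h!}\le\left(\frac{2ev}{h}\right)^h\le(e/\delta)^{3\delta v}.
\]
So there are at most $3\delta v\log(e/\delta)/\log v$ of them, and each contributes less than $1/v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Slow}]
As $|m|\le1$, we may assume that $L$ is large. Put $\delta:=4/\sqrt L$, so that $3\le1/\delta\le\sqrt w$. Fix $y\in[x,wx]$ and set
\[
K:=\left\lfloor\frac{|m(y)-m(x)|}{9\delta}\right\rfloor.
\]
It suffices to show that $K+1\ll k\log L$.

Let $u$ increase from $x$ to $y$ in finitely many steps, each of ratio at most $e^\delta$. For $0\le i\le K$, let $y_i$ be the first point visited at which $|m(u)-m(x)|\ge9i\delta$. By \eqref{Steps} we have $9i\delta\le|m(y_i)-m(x)|\le9i\delta+3\delta$, and so
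\begin{equation}\label{Apart}
|m(y_i)-m(y_{i'})|\ge6\delta\qquad\text{for } i\ne i'.
\end{equation}

Let $\mc P$ be the set of primes in $(w^2,\sqrt x]$. Mertens' estimate $\sum_{p\le z}1/p=\log_2z+O(1)$ for $z\ge2$ (see \cite[Chapter 7]{Dav}) gives $\sum_{p\in\mc P}1/p=L+O(1)$. Give each pair $(i,p)$, with $0\le i\le K$ and $p\in\mc P$, the weight $1/p$, and call it \emph{good} if
\[
|f(p)m(y_i/p)-m(y_i)|\le\delta.
\]
For each $i$, Lemma \ref{TK} shows that the pairs which are not good have weight at most $2\sqrt L/\delta=L/2$. Thus the good pairs have total weight at least $(K+1)L/3$.

Now place each good pair $(i,p)$ in the box labelled $(f(p),j)$, where $j$ is the integer with
\begin{equation}\label{Box}
e^{j\delta}<px/y_i\le e^{(j+1)\delta}.
\end{equation}
Since $w<px/y_i\le\sqrt x$, we have $\sqrt w\le e^{j\delta}\le\sqrt x$. In other words $J\le j\le e^LJ$, where $J:=(\log w)/(2\delta)\ge1$.

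Suppose that $(i,p)$ and $(i',p')$ share a box. Then $f(p)=f(p')$. Moreover, the numbers $y_i/p$ and $y_{i'}/p'$ are at least $\sqrt x\ge1/\delta$, and by \eqref{Box} they are within a factor $e^\delta$ of each other. As both pairs are good, \eqref{Steps} gives
\[
|m(y_i)-m(y_{i'})|\le\delta+|m(y_i/p)-m(y_{i'}/p')|+\delta\le5\delta,
\]
and so $i=i'$ by \eqref{Apart}.

The pairs in a given box therefore have a common index $i$, and their primes lie in the single interval $(v,e^\delta v]$ with $v=e^{j\delta}y_i/x$. Here $v\ge e^{j\delta}\ge\sqrt w\ge1/\delta$, so by Lemma \ref{Cheb} the box has weight at most $3\log(e/\delta)/j$. There are at most $k$ boxes for each $j$, whence
\[
\frac{(K+1)L}{3}\le k\sum_{J\le j\le e^LJ}\frac{3\log(e/\delta)}{j}\ll kL\log L,
\]
as required.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Sharp}}

Let $\chi$ be an odd primitive character modulo $q$, and take $f=\chi$, so that $m(y)=S_\chi(y)/y$. We recall from \cite[Chapter 9]{Dav} that, for every integer $n$,
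\begin{equation}\label{Gauss}
\sum_{b=1}^q\chi(b)e^{2\pi inb/q}=\bar\chi(n)\tau(\chi),\qquad\text{where } |\tau(\chi)|=\sqrt q.
\end{equation}

\begin{prop}\label{Average}
For every real $N\ge1$,
\[
\left|\int_1^Nm(y)\,\frac{dy}{y}\right|\le\frac{2\pi M(\chi)}{\sqrt q}.
\]
\end{prop}

\begin{proof}
As $\chi$ is odd, only the sine part of the exponential contributes to \eqref{Gauss}. Integrating term by term, we find for $n\ge1$ that
\[
\int_0^1S_\chi(q\alpha)\cos(2\pi n\alpha)\,d\alpha
=-\frac1{2\pi n}\sum_{b=1}^q\chi(b)\sin\frac{2\pi nb}{q}
=\frac{i\tau(\chi)}{2\pi}\cdot\frac{\bar\chi(n)}{n}.
\]
The Fej\'er kernel $F_N(\alpha):=1+2\sum_{n\le N}(1-n/N)\cos(2\pi n\alpha)$ has integral $1$ over $[0,1]$. It is non-negative, since it equals $N^{-1}|\sum_{n\le N}e^{2\pi in\alpha}|^2$ for integer $N$ and is an affine function of $1/N$ between consecutive integers. Thus $\int_0^1|F_N-1|\le2$, and
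\[
2M(\chi)\ge\left|\int_0^1S_\chi(q\alpha)\big(F_N(\alpha)-1\big)\,d\alpha\right|
=\frac{\sqrt q}{\pi}\bigg|\sum_{n\le N}\chi(n)\left(\frac1n-\frac1N\right)\bigg|.
\]
The last sum is exactly $\int_1^NS_\chi(y)y^{-2}\,dy$.
\end{proof}

For $N=2$ the integral equals $1/2$, so in particular
\begin{equation}\label{Lower}
M(\chi)/\sqrt q\ge1/(4\pi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Sharp}]
The bound is trivial for bounded $R$, so let $R$ be large. Put $L:=\frac12\log R$ and $w:=t^{1/\sqrt R}$. Then $\log t=e^L\log w$ and $\log w\ge\sqrt R\,M(\chi)/\sqrt q$, so $w\ge L$ by \eqref{Lower}. Since $\chi$ takes at most $g+1$ values, we may apply Proposition \ref{Slow} with $x=t$ and $k=g+1$. Averaging over $y\in[t,wt]$ gives
\[
m(t)=\frac1{\log w}\int_t^{wt}m(y)\,\frac{dy}{y}+O\left(g\,\frac{\log_2R}{\sqrt{\log R}}\right).
\]
By Proposition \ref{Average} with $N=t$ and $N=wt$, the first term has modulus at most $4\pi/\sqrt R$. The theorem follows.
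\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $t$ lie in the stated range. By \eqref{Lower} we have $a(q)\le4\pi\log q$. Hence $t>\exp(\sqrt{\log q})$ for large $q$, and so $\log a(t)\ll\log a(q)$.\footnote{For $t\le q$ this already follows from monotonicity. If one wishes to impose the condition $\log a(t)\asymp\log a(q)$ only for $t\le q$, as suits the examples in \cite{Man}, then for $t>q$ the bound $|S_\chi(t)|\le M(\chi)\le\sqrt t\log t$ suffices for any $a(t)\le(\log t)^{O(1)}$.} Moreover,
\[
\log t>a(q)^{5/6}\,\frac{\log q}{a(q)}\ge a(q)^{5/6}\,\frac{M(\chi)}{\sqrt q}.
\]
Theorem \ref{Sharp} with $R=a(q)^{5/6}$ now gives
\[
\frac{|S_\chi(t)|}{t}\ll\frac{g}{(\log a(q))^{1/3}}\ll\frac{g}{(\log a(t))^{1/3}}
\ll g\left(\frac{\log_2a(t)}{\log a(t)}\right)^{1/(19g^2)}.\qedhere
\]
\end{proof}

\section{Limitations of the Method}

Like the argument of \cite{Man}, ours does not reach characters of unrestricted order. Some condition on the values of $f$ is needed in Proposition \ref{Slow}. Indeed, for $f(n)=n^{i}$ we have $m(y)=y^{i}/(1+i)+O(y^{-1}\log 2y)$. The integrals $\int_1^Nm(y)\,dy/y$ are then bounded, although $|m(y)|\to1/\sqrt2$.

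The rate in Theorem \ref{Sharp}, while stronger than that in Theorem \ref{Main}, can be improved by quoting deeper results. For instance, let $\chi$ be quadratic and $R$ large. Proposition \ref{Average} and partial summation give $L(1+1/\log t,\chi)\ll(\log t)/R$. By the Euler product, the sum $U:=\sum_{p\le t}(1-\chi(p))/p$ is then at least $\log R-O(1)$. The inequality $m(t)\ll e^{-0.32U}$ of Hall and Tenenbaum \cite{HaT} therefore saves a power of $R$. That argument leaves the main work to a theorem of Hal\'asz type, whereas the proof above needs only Lemmas \ref{TK} and \ref{Cheb} in its place.

\end{document}
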